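# On complementary determinants and permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a square matrix over a field of characteristic zero with a nonzero term in its determinant expansion has two complementary submatrices, one with nonzero determinant and the other with nonzero permanent. It follows that the edges of any graph can be weighted from arbitrary lists of two real numbers so that each class of vertices with equal weighted degree induces a forest. This is the list form of a conjecture of Gao, Wang and Wu. A version with multiplicities extends the weighted permanent theorem of Wu and Yang to every characteristic that is at least the total weight, and this bound is sharp.

**Sur les déterminants et permanents complémentaires**

*Résumé.* En caractéristique nulle, une matrice carrée dont le déterminant comporte un terme non nul possède deux sous-matrices complémentaires, l'une de déterminant non nul, l'autre de permanent non nul. On en déduit la version par listes d'une conjecture de Gao, Wang et Wu.

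### Version française abrégée

Soient $L_i=\sum_j a_{ij}x_j$ des formes linéaires. Soient $\alpha_i\ge1$ et $\beta_j\ge0$ les sommes des lignes et des colonnes d'une matrice d'entiers naturels dont le support est contenu dans celui de $A=(a_{ij})$.

**Théorème.** *Si la caractéristique est nulle ou au moins égale à $\sum\alpha_i$, il existe un mineur non nul $\det A_{I,J}$ tel que $x^{\beta-1_J}$ figure dans $L^{\alpha-1_I}$.*

La preuve compare trois complexes de formes logarithmiques sur une compactification du complémentaire des hyperplans $L_i=0$ et $x_j=0$.

## §1. Introduction.

Let $A=(a_{ij})$ be an $r\times n$ matrix over a field $K$, and put $L_i=\sum_j a_{ij}x_j$. Call a pair $\alpha\in\mathbb Z_{\ge1}^r$, $\beta\in\mathbb Z_{\ge0}^n$ *admissible* if $\alpha$ and $\beta$ are the row and column sums of a nonnegative integer matrix which vanishes wherever $A$ does. The number $W=\sum\alpha_i=\sum\beta_j$ is the *weight* of the pair.

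Admissibility says that $x^\beta$ appears in the expansion of $L^\alpha=\prod L_i^{\alpha_i}$ before like terms are collected. These terms may cancel. The main result says that the cancellation can always be removed by deleting a linearly independent set of factors. We write $1_I$ for the indicator vector of a set $I$. The empty matrix has determinant and permanent $1$.

**1.1. Theorem.** *Let $(\alpha,\beta)$ be admissible of weight $W$, and let $K$ have characteristic $0$ or $p\ge W$. Then there are sets $I$ of rows and $J$ of columns, with $|I|=|J|$, such that*
$$\det A_{I,J}\ne0\qquad\text{and}\qquad [x^{\beta-1_J}]\,L^{\alpha-1_I}\ne0. \tag{1}$$
*Moreover, $J$ can be chosen to contain any one prescribed column $j$ with $\beta_j\neq0$ in $K$.*

Conversely, (1) implies admissibility: combine a nonzero term of the determinant with a nonzero term of the coefficient.

The *term rank* of a matrix is the largest number of nonzero entries in distinct rows and columns. Its *permanent rank* is the largest size of a square submatrix with nonzero permanent.

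**1.2. Corollary.** *Let $K$ have characteristic $0$ or $p\ge n$. Every $n\times n$ matrix of term rank $n$ has a square submatrix with nonzero determinant whose complementary submatrix has nonzero permanent. Consequently, every matrix in characteristic $0$ satisfies*
$$\text{term rank}\ \le\ \text{rank}+\text{permanent rank}.$$

**1.3. Example.** Both the determinant and the permanent of
$$\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}$$
vanish. The entry $a_{12}$ equals $1$, and so does its complementary permanent.

The bound on the characteristic cannot be lowered. For the all-ones matrix of size $p+1$, a nonzero minor has size at most $1$. The complementary permanent is then $p!$ or $(p+1)!$, which is zero in characteristic $p$.

The first application concerns edge weightings. Keusch [Keu] proved that the edges of a graph without isolated edges can be weighted by $1,2,3$ so that adjacent vertices have different weighted degrees. Wu and Yang [WY] proved the same for arbitrary lists of three real numbers. Two weights do not suffice, as complete graphs show. Gao, Wang and Wu [GWW] conjectured that the weights $1,2$ do suffice if each class of vertices with equal weighted degree is only required to induce a forest. We prove this for arbitrary lists and arbitrary vertex weights.

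**1.4. Theorem.** *Let $G$ be a finite simple graph. Give each vertex $v$ a real number $b_v$, and each edge $e$ a set $X_e$ of two real numbers. Then one can choose $w_e\in X_e$ so that the edges $uv$ with*
$$b_u+\sum_{e\ni u}w_e=b_v+\sum_{e\ni v}w_e$$
*form a forest.*

**1.5. Remark.** Wong and Zhu [WZ1] conjectured that all these equalities can be avoided if each $b_v$ may also be chosen from a list of two numbers. This is known when the edge lists have size three [WZ2], and when the two numbers in every list differ by the same amount [DQ]. Theorem 1.4 does not settle their conjecture. It leaves at most a forest of equalities, without using any choice at the vertices.

The second application concerns positive characteristic. For a set $S$ of rows, let $N(S)$ be the set of columns in which some row of $S$ has a nonzero entry.

**1.6. Theorem.** *Let $k_i\ge1$ and $c_j\ge0$ be integers such that*
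$$\sum_{j\in N(S)}c_j\ \ge\ \sum_{i\in S}(k_i+1)-1$$
*for every set $S$ of rows. If $K$ has characteristic $p\ge\sum_i(k_i+1)$, then $\prod_i L_i^{k_i}$ is nonzero in*
$$K[x_1,\dots,x_n]/(x_1^{c_1+1},\dots,x_n^{c_n+1}).$$
*For every prime $p$ the statement fails when $\sum_i(k_i+1)=p+1$.*

In characteristic $0$ this is the main theorem of [WY], conjectured by Yu and, in the unweighted case, by Saxton.

**1.7. Corollary.** *Let $A_1,\dots,A_t$, $t\ge2$, be invertible $m\times m$ matrices over a field of characteristic $p\ge tm$. Let $L_1,\dots,L_m$ be the forms given by the rows of $[A_1\cdots A_t]$. Then $\prod_i L_i^{t-1}$ contains a square-free monomial.*

Yu conjectured this whenever $t\le p$, see [WY, Conjecture 6.1]. The case $t=2$ contains the permanent conjecture of Kahn and Tarsi. The case $t=p$ is the conjecture of Alon, Linial and Meshulam [ALM], whose conclusion Keevash [Ke] obtained over $\mathbb F_p$ with $2(p-1)$ matrices in place of $p$. Corollary 1.7 is only a partial result, since it does not cover $p<tm$.

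The closest earlier work is [WY]. Its Theorem 2.4 is the identity (4) below in characteristic $0$ with all $\alpha_i\ge2$, and the passage from that identity to a constant term is taken from there. In that range, (1) can be read off from their argument. Wu and Yang give an elementary proof. They also report a proof by logarithmic de Rham cohomology, and an independent proof by Davis using sheaf cohomology. The cohomological strategy is therefore not new, and its basic tool goes back to Esnault, Schechtman and Viehweg [ESV]. What is added here is the case $\alpha_i=1$, the use of the independence of the deleted factors, and positive characteristic. The first two are both needed for 1.2 and 1.4.

## §2. Proofs.

Extending scalars does not affect (1), so we assume that $K$ is algebraically closed.

### On logarithmic forms

Let $V$ be the space of linear forms in $x_1,\dots,x_n$, and let $\mathcal A$ be a finite list of nonzero forms spanning $V$. Let $U\subset\mathbb P^{n-1}$ be the complement of their hyperplanes. It is an affine variety. A *flat* is a nonzero subspace of $V$ spanned by members of $\mathcal A$. Let $Y=Y(\mathcal A)$ be the closure of $U$ in $\prod_F\mathbb P(F^*)$, where $F$ runs over all flats. We use the following description of this model, due to De Concini and Procesi [DP].

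**2.1. Proposition.** *The variety $Y$ is smooth and projective. Its boundary $D=Y\setminus U$ is a simple normal crossing divisor, with one component $D_F$ for each flat $F\ne V$. For $\ell,\ell'\in\mathcal A$, the order of $\ell/\ell'$ along $D_F$ is $[\ell\in F]-[\ell'\in F]$.*

*The components through a point $y$ correspond to a chain $F_1\subset\dots\subset F_k$. Put $F_0=0$ and $F_{k+1}=V$. Choose $\ell_s\in F_s$ not vanishing at the image of $y$ in $\mathbb P(F_s^*)$. Then $\ell_s\notin F_{s-1}$. Complete $\ell_s$ by a set $M_s$ to a basis of $F_s$ modulo $F_{s-1}$. The functions*
$$t_s=\ell_s/\ell_{s+1}\quad(1\le s\le k),\qquad m/\ell_s\quad(m\in M_s,\ 1\le s\le k+1)$$
*are étale coordinates near $y$, and $t_s=0$ is a local equation of $D_{F_s}$.*

The next lemma is classical over $\mathbb C$, see [ESV]. For arbitrary characteristic see Eur [Eu]. We include a proof.

**2.2. Lemma.** *One has $H^q(Y,\Omega^i(\log D))=0$ for $q>0$. For any fixed $\ell_0\in\mathcal A$, the space $H^0(Y,\Omega^i(\log D))$ is spanned by products of $i$ forms $d\log(\ell/\ell_0)$, $\ell\in\mathcal A$.*

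*Proof.* The span in question does not depend on $\ell_0$. We may assume that no two members of $\mathcal A$ are proportional, and we use induction on $|\mathcal A|$.

If $\mathcal A$ is a basis, then $Y$ is a complete toric variety with torus $U$. The sheaf $\Omega^1(\log D)$ is freely generated by the forms $d\log(\ell/\ell_0)$, $\ell\neq\ell_0$, and $H^q(Y,\mathcal O)=0$ for $q>0$, see [Da].

Otherwise choose $h\in\mathcal A$ such that $\mathcal A'=\mathcal A\setminus\{h\}$ spans $V$, and take $\ell_0\in\mathcal A'$. Let $(Y',D')$ be the model of $\mathcal A'$, and let $H\subset Y'$ be the strict transform of $\{h=0\}$.

In the coordinates of 2.1 at $y\in Y'$, let $s$ be the least index with $h\in F_s$. Then
$$h/\ell_s=c+\sum_{m\in M_s}c_m\,m/\ell_s+t_{s-1}\varphi. \tag{2}$$
Here $\varphi$ is regular, the last term is absent if $s=1$, and the constants $c,c_m$ are not all zero. If (2) vanishes at $y$, then some $c_m$ is nonzero, so (2) can replace the coordinate $m/\ell_s$. Hence $D'+H$ has simple normal crossings.

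Let $\mathcal A''$ be the image of $\mathcal A'$ in $V/Kh$. Its flats are the images of the flats of $\mathcal A'$. By the definition of the model, $H=Y(\mathcal A'')$, with boundary $D'|_H$. Consider the residue sequence
$$0\to\Omega^i_{Y'}(\log D')\to\Omega^i_{Y'}(\log(D'+H))\to\Omega^{i-1}_H(\log D'|_H)\to0.$$
By induction the outer terms have no higher cohomology, so neither does the middle term. The residue of $d\log(h/\ell_0)\wedge\xi$ is $\xi|_H$. Therefore the global sections of the middle term are spanned as claimed.

It remains to pass from $Y'$ to $Y$. The natural map $\pi:Y\to Y'$ is the closure of the graph of the rational maps to $\mathbb P((F+Kh)^*)$, where $F$ runs over the flats of $\mathcal A'$. It is thus the blow-up of the product of their base ideals.

Near $y$, choose $\ell\in F\cap\mathcal A'$ not vanishing at the image of $y$ in $\mathbb P(F^*)$. Up to an invertible ideal, the base ideal for $F$ is generated by $\ell/\ell_{k+1}$ and $h/\ell_{k+1}$. Both are units times monomials in the local equations of $D'+H$.

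So, étale locally on $Y'$, the map $\pi$ is the blow-up of a monomial ideal in the boundary coordinates. Since $Y$ is smooth, this is a proper birational morphism of smooth toric varieties, multiplied by an affine space. For such a morphism [Da],
$$R\pi_*\mathcal O_Y=\mathcal O_{Y'},\qquad \pi^*\Omega^1_{Y'}(\log(D'+H))=\Omega^1_Y(\log D).$$
The projection formula finishes the proof. ∎

For a divisor $E$ supported on $D$, put
$$\mathcal K(E)=\Omega^\bullet_Y(\log D)(-E).$$
This is a complex under the exterior derivative, and its restriction to $U$ is $\Omega_U^\bullet$. The following standard fact, compare [EV], is the source of the bound $p\ge W$.

**2.3. Lemma.** *Let $Z$ be a component of $D$ whose multiplicity $e$ in $E$ is nonzero in $K$. Then the inclusion $\mathcal K(E+Z)\subset\mathcal K(E)$ is a quasi-isomorphism.*

*Proof.* The question is local. Take coordinates in which the components of $D$ are coordinate hyperplanes and $Z=\{t=0\}$. Contraction $\iota$ with $t\,\partial/\partial t$ preserves both complexes.

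A section of $\mathcal K(E)$ is a sum of terms $t^e\mu\varphi\xi$. Here $\mu$ is a Laurent monomial in the other boundary coordinates, $\varphi$ is regular, and $\xi$ is a product of the standard generators of $\Omega^1(\log D)$. By Cartan's formula,
$$(d\iota+\iota d)(t^e\mu\varphi\xi)=t^e\mu\Big(e\varphi+t\frac{\partial\varphi}{\partial t}\Big)\xi.$$
So $d\iota+\iota d$ acts on $\mathcal K(E)/\mathcal K(E+Z)$ as multiplication by $e$. This quotient is therefore acyclic. ∎

### Proof of Theorem 1.1

Admissibility implies that every $L_i$ is nonzero. Take $\mathcal A=(L_1,\dots,L_r,x_1,\dots,x_n)$, and regard its members as distinct labels even when they are proportional. Put
$$g=\frac{L^\alpha}{x^\beta},\qquad \omega=d\log\frac{x_2}{x_1}\wedge\dots\wedge d\log\frac{x_n}{x_1}.$$
The function $g$ has degree $0$. By 2.1, its divisor on $Y$ is $E=\sum_F u_FD_F$, where
$$u_F=\sum_{L_i\in F}\alpha_i-\sum_{x_j\in F}\beta_j\ \le\ W. \tag{3}$$

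**2.4. Lemma.** *If $u_F>0$, then $\omega$ vanishes along $D_F$ as a section of $\Omega^{n-1}(\log D)$.*

*Proof.* Use the coordinates of 2.1 at a general point of $D_F$, so that $k=1$ and $t=\ell_1/\ell_2$. The affine chart $\ell_2\ne0$ of $\mathbb P^{n-1}$ has coordinates
$$t,\qquad t\cdot(m/\ell_1)\quad(m\in M_1),\qquad m/\ell_2\quad(m\in M_2).$$
Its volume form is therefore $t^{\dim F}$ times a generator of $\Omega^{n-1}(\log D)$. Up to a nonzero constant, $\omega$ is this volume form divided by $\prod_j(x_j/\ell_2)$. So the order of $\omega$ along $D_F$ is
$$\dim F-\#\{j:x_j\in F\}\ \ge\ 0.$$

If this order is zero, then $F$ is spanned by the variables it contains. Every row $L_i\in F$ is then supported on the corresponding columns, and admissibility gives $u_F\le0$. ∎

Put $E^+=\sum_{u_F>0}u_FD_F$ and $E^0=\sum_{u_F>0}D_F$. There are inclusions
$$\mathcal K(E^0)\ \supset\ \mathcal K(E^+)\ \subset\ \mathcal K(E).$$
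We pass from $E^0$ to $E^+$ by adding one component at a time. By (3), each multiplicity being increased lies between $1$ and $W-1$, so it is nonzero in $K$. By 2.3 the left inclusion is a quasi-isomorphism.

By 2.4, $\omega$ is a global section of the top term of $\mathcal K(E^0)$. It defines a class in the hypercohomology group $\mathbb H^{n-1}(Y,\mathcal K(E^0))$. Lift this class to $\mathcal K(E^+)$ and map it to $\mathcal K(E)$.

The terms of $\mathcal K(E)$ are the sheaves $g\,\Omega^i(\log D)$, which have no higher cohomology by 2.2. So the resulting class is represented by a form $g\eta$ with $\eta\in H^0(Y,\Omega^{n-1}(\log D))$.

On $U$ the three complexes coincide. Since $U$ is affine, their hypercohomology there is computed by global forms. Hence
$$\omega-g\eta=d\zeta \tag{4}$$
for some regular form $\zeta$ on $U$. For $n=1$ the right side is zero.

For a set $T$ of $n$ labels containing $L_1$, let $\eta_T$ be the product of the forms $d\log(\ell/L_1)$ over $\ell\in T\setminus\{L_1\}$, in some fixed order. By 2.2,
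$$\eta=\sum_T\gamma_T\eta_T,\qquad \gamma_T\in K.$$

Suppose that a column $j$ with $\beta_j\neq0$ in $K$ is prescribed. The identity
$$d\log g=\sum_i\alpha_i\,d\log(L_i/L_1)-\sum_l\beta_l\,d\log(x_l/L_1)$$
expresses $d\log(x_j/L_1)$ through $d\log g$ and the forms of the other labels. For a closed form $\xi$, the form $g\,d\log g\wedge\xi=d(g\xi)$ is exact. After changing $\eta$ and $\zeta$ in (4), we may therefore assume that no $T$ in the sum contains the label $x_j$.

Write $T=\{L_i:i\in I\}\cup\{x_l:l\notin J\}$, so that $|I|=|J|$. Up to sign, $\eta_T$ and $\omega$ are the contractions of $\bigwedge_{\ell\in T}d\log\ell$ and $\bigwedge_l d\log x_l$ with the Euler vector field. Comparing these two $n$-forms gives
$$g\,\eta_T=\pm\det A_{I,J}\ \frac{L^{\alpha-1_I}}{x^{\beta-1_J}}\ \omega. \tag{5}$$
Since all $\alpha_i\ge1$, the coefficient of $\omega$ in (5) is a Laurent polynomial. It is homogeneous of degree $0$.

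Set $x_1=1$ and expand rational functions in the field $K((x_2))\cdots((x_n))$. An exact form of top degree can be written as
$$\Big(\sum_{l\ge2}x_l\frac{\partial\varphi_l}{\partial x_l}\Big)\omega$$
with rational $\varphi_l$, and the expression in parentheses has constant term $0$. Divide (4) by $\omega$ and take constant terms. By (5),
$$1=\sum_T\pm\gamma_T\,\det A_{I,J}\cdot[x^{\beta-1_J}]\,L^{\alpha-1_I}.$$
Some summand is nonzero, which proves (1). If the column $j$ was prescribed, then $x_j\notin T$, that is, $j\in J$. ∎

### Proofs of the applications

*Proof of 1.2.* Take all $\alpha_i$ and $\beta_j$ equal to $1$. This pair is admissible because the term rank is $n$. The coefficient in (1) is the permanent of the submatrix complementary to $A_{I,J}$.

For the inequality, let a matrix have term rank $s$, and apply the first statement to an $s\times s$ submatrix of term rank $s$. Then $|I|$ is at most the rank, and $s-|I|$ is at most the permanent rank. ∎

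*Proof of 1.4.* Choose the weights of the bridges arbitrarily, add them to the numbers $b_v$ at their ends, and delete the bridges. No cycle contains a bridge, so it suffices to treat the remaining graph. We may thus assume that $G$ has an edge and has no vertex of degree $1$.

Orient the edges arbitrarily. For $e=uv$ put
$$L_e=\sum_{f\ni u}x_f-\sum_{f\ni v}x_f.$$
The rows and columns of the corresponding matrix $A$ are indexed by the edges. Since $G$ is simple, $a_{ef}\ne0$ exactly when $e$ and $f$ are distinct and adjacent.

If distinct edges $e,f$ meet at $v$, put
$$s_{ef}=\frac1{2(\deg v-1)},$$
and put $s_{ef}=0$ otherwise. Each end of $e$ contributes $1/2$ to the sum of row $e$. So this symmetric matrix is doubly stochastic, and it vanishes wherever $A$ does. By Birkhoff's theorem its support contains a permutation. Hence the pair $\alpha=\beta=(1,\dots,1)$ is admissible.

By 1.1 there is a set $I$ of edges with two properties:

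1. the forms $L_e$, $e\in I$, are linearly independent;
2. the product $\prod_{e\notin I}L_e$ contains a square-free monomial.

The forms along a cycle, taken with suitable signs, sum to zero. By the first property, $I$ is a forest.

By the second property, the polynomial
$$\prod_{e=uv\notin I}(L_e+b_u-b_v)$$
contains a square-free monomial of top degree. The Combinatorial Nullstellensatz [Al] says that a polynomial containing a top-degree monomial $\prod x_e^{d_e}$ cannot vanish identically on $\prod X_e$ if $|X_e|>d_e$ for all $e$. So this polynomial is nonzero at some $w\in\prod X_e$. For this $w$, every edge with equal sums at its ends belongs to $I$. ∎

*Proof of 1.6.* Introduce a variable $x_0$ with $c_0=1$, and put $L_i'=L_i+x_0$ and $\alpha_i=k_i+1$. For the forms $L_i'$, every nonempty set $S$ of rows meets columns of total capacity at least $\sum_{i\in S}\alpha_i$.

Apply Hall's theorem to $\alpha_i$ copies of each row and $c_j$ copies of each column. It gives an admissible pair $(\alpha,\beta)$ with $\beta_j\le c_j$ for all $j$. Its weight is $\sum(k_i+1)\le p$.

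Now apply 1.1, prescribing $0\in J$ if $\beta_0=1$. Whether $\beta_0$ is $0$ or $1$, the monomial in (1) does not involve $x_0$. Setting $x_0=0$, we see that $L^{\alpha-1_I}$ is nonzero modulo $(x_1^{c_1+1},\dots,x_n^{c_n+1})$. So is its divisor $\prod L_i^{k_i}$.

For the last assertion take $r=1$, $L_1=x_1+\dots+x_p$, $k_1=p$ and all $c_j=1$. The inequality in 1.6 holds, but $L_1^p=x_1^p+\dots+x_p^p$ has no square-free monomial. ∎

*Proof of 1.7.* Any $s$ rows of an invertible matrix meet at least $s$ columns. Hence any $s$ rows of $[A_1\cdots A_t]$ meet at least $ts$ columns. Apply 1.6 with $k_i=t-1$ and $c_j=1$. ∎

## §3. Some related problems.

**Problem 1.** Can the forest in 1.4 be eliminated when each $b_v$ is chosen from a list whose size is an absolute constant? Lists of size two would give the conjecture of Wong and Zhu.

**Problem 2.** Is there a polynomial-time algorithm which finds the weighting in 1.4 for rational input? The proof above does not provide one.

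**Remark.** The proof of 1.1 uses the hypothesis $p\ge W$ only through the inequalities $u_F\le p$. So the theorem holds in characteristic $p$, for any weight, whenever these inequalities hold for all flats $F\ne V$.

**Problem 3.** Let $(\alpha,\beta)$ be admissible, with all $\alpha_i,\beta_j\le p$. Does (1) hold for some $I,J$ in characteristic $p$ under the weaker condition
$$u_F\le p\,\big(\dim F-\#\{j:x_j\in F\}\big)\qquad\text{for all flats }F\,?$$
A positive answer would remove the dependence on $m$ from the bound on $p$ in 1.7.

## References

[Al] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. **8** (1999), 7–29.

[ALM] N. Alon, N. Linial and R. Meshulam, *Additive bases of vector spaces over prime fields*, J. Combin. Theory Ser. A **57** (1991), 203–210.

[Da] V. I. Danilov, *The geometry of toric varieties*, Russian Math. Surveys **33** (1978), no. 2, 97–154.

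[DP] C. De Concini and C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. **1** (1995), 459–494.

[DQ] K. Deng and H. Qiu, *Every graph is uniform-span $(2,2)$-choosable: proof of the 1-2 conjecture*, preprint, 2025.

[ESV] H. Esnault, V. Schechtman and E. Viehweg, *Cohomology of local systems on the complement of hyperplanes*, Invent. Math. **109** (1992), 557–561.

[EV] H. Esnault and E. Viehweg, *Lectures on vanishing theorems*, Birkhäuser, 1992.

[Eu] C. Eur, *Cohomologies of tautological bundles of matroids*, Selecta Math. **30** (2024).

[GWW] Y. Gao, G. Wang and J. Wu, *A relaxed case on 1-2-3 conjecture*, Graphs Combin. **32** (2016), 1415–1421.

[Ke] P. Keevash, *A proof of the Additive Basis Conjecture*, arXiv:2612.28575.

[Keu] R. Keusch, *A solution to the 1-2-3 conjecture*, J. Combin. Theory Ser. B **166** (2024), 183–202.

[WY] H. Wu and N. Yang, *Proof of the weighted permanent conjecture*, arXiv:2612.29378.

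[WZ1] T.-L. Wong and X. Zhu, *Total weight choosability of graphs*, J. Graph Theory **66** (2011), 198–212.

[WZ2] T.-L. Wong and X. Zhu, *Every graph is $(2,3)$-choosable*, Combinatorica **36** (2016), 121–127.
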